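\documentclass[10pt]{llncs}
\usepackage{amssymb}
\usepackage{chessboard}
\begin{document}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\df}{\it}
\newcommand{\home}{\ \hbox{\rm home}}
\newcommand{\away}{\ \hbox{\rm away}}
\newcommand{\open}{\hbox{\rm open}}
\newcommand{\adder}{\hbox{\rm adder}}
\newcommand{\Two}{{\rm 2AEXP}_{\rm poly}}
\newcommand{\Three}{{\rm 3AEXP}_{\rm exp}}
\newcommand{\QEDbox}{\fbox{}}

\title{The mate-in-n problem of infinite chess is as hard as Presburger arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Mate-in-n is as hard as Presburger arithmetic}
\institute{}
\maketitle

\begin{abstract}
Brumleve, Hamkins and Schlicht proved that the mate-in-$n$ problem of infinite chess is decidable, and that it can be expressed in Presburger arithmetic. We prove the converse, and thereby determine the complexity of the problem exactly. With $n$ in unary it is polynomial-time equivalent to Presburger arithmetic. With $n$ in binary it is complete for alternating triply exponential time with exponentially many alternations. Both statements hold already for one fixed set of pieces, and a mate in $n$ can require a single move whose length is triply exponential in $n$. The proof shows that every game definable in Presburger arithmetic is played out by a finite chess position, at a constant number of chess moves per round. It also follows that chess on finite boards, with coordinates in binary, is EXPTIME-complete for a fixed set of pieces.
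\end{abstract}

In infinite chess the usual pieces make their usual moves, but the board is all of $\Z\times\Z$, and play begins from whatever arrangement one cares to set up. All our positions have finitely many pieces. The {\df mate-in-$n$} problem asks, given such a position and a number $n$, whether white can force checkmate within $n$ moves. Since a rook on an open file has infinitely many moves, one cannot answer by looking through the variations. Brumleve, Hamkins and Schlicht \cite{BHS}, taking up a question of Stanley \cite{Stanley}, showed that the problem is nonetheless decidable. Their reason is that the rules of chess are definable in Presburger arithmetic, the first-order theory of $\langle\N,+\rangle$.

Presburger arithmetic is an enormously expensive theory to decide, and one would like to know how much of the expense really belongs to chess. A player might suppose that a distant move need only be distant enough, or be lined up with some other piece, so that a modest search should do. We shall prove that the whole of the expense belongs to chess. The small puzzle of figure \ref{Figure.Puzzle}, solved at the end of the article, shows where the arithmetic comes from.

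\begin{figure}[h]
\centering
\chessboard[maxfield=o7,boardfontsize=11pt,label=false,showmover=false,border=false,margin=false,
setfen=15/15/15/12r2/2r12/7r7/K14]
\caption{Add a white queen, off the king's rank, so that she can capture any rook that checks along that rank.}\label{Figure.Puzzle}
\end{figure}

On finite boards, with the number of pieces allowed to grow, chess is EXPTIME-complete \cite{FL}, and PSPACE-complete when play is limited to polynomially many moves \cite{Storer}. We know of no earlier lower bound for the mate-in-$n$ problem beyond these levels. Later work on the infinite board has mostly concerned transfinite game values \cite{EH,EHP}, and Bolan and Tsevas \cite{BT} have shown that infinite chess simulates every open Gale--Stewart game with draws. They lay out the entire game tree on the board, using infinitely many pieces. Here a fixed supply of pieces must be used over and over, and must add numbers of any size in a bounded number of moves.

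We follow the rules of \cite{BHS}. There is no promotion, castling, double pawn step, repetition rule or fifty-move rule, and infinite play is a draw. A position is given as a list of pieces with coordinates in binary, and its {\df material} is the list of piece types. Consider the languages decided by alternating Turing machines in time $2^{2^m}$ with $m$ alternations. We write $\Two$ for the class obtained when $m$ is polynomial in the length of the input, and $\Three$ for the class obtained when $\log m$ is polynomial in it. The first contains exponential space and nondeterministic doubly exponential time, and the second contains nondeterministic triply exponential time. Sharpening a theorem of Fischer and Rabin \cite{FR}, Berman \cite{Berman} proved that Presburger arithmetic is $\Two$-complete; see also \cite{Haase}. Completeness always refers to polynomial-time many-one reductions.

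\begin{maintheorem}\label{Theorem.Main}
The mate-in-$n$ problem of infinite chess, with $n$ in unary, is $\Two$-complete, and hence polynomial-time equivalent to Presburger arithmetic. With $n$ in binary, it is $\Three$-complete.
\begin{enumerate}
\item Both statements remain true for the positions of one fixed material $A$.
\item There is $c>0$ such that for all large $n$ some position of material $A$ and diameter $O(n)$ is mate-in-$n$, although black can force white either to lose or to move a rook more than $2^{2^{2^{cn}}}$ squares in one move.
\item For each fixed $n$, by contrast, the problem is decidable in polynomial time, for arbitrary material.
\end{enumerate}
\end{maintheorem}

The lower bounds come from a simulation theorem. A {\df Presburger game} is given by two binary relations on $\N^k$, both definable in $\langle\N,+\rangle$, which specify the legal moves of white and of black. The players alternately move a token on $\N^k$, white first, and a player who cannot move loses.

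\begin{theorem}\label{Theorem.Simulation}
For every Presburger game there are a constant $C$ and finite chess positions $p(\vec a)$, for $\vec a\in\N^k$, such that if either player can win the game from $\vec a$ within $r$ rounds, then that player can checkmate from $p(\vec a)$ within $C(r+1)$ moves. The position $p(\vec a)$ is obtained from $p(\vec 0)$ by sliding $k$ rooks $a_1,\ldots,a_k$ squares to the east.
\end{theorem}

Here is the plan. Numbers are stored as the distances of rooks from a solid block of pawns. Within the block, each king can be driven by checks past a row of refuges, and the safety of each refuge depends on where the other pieces stand. These king hunts destroy the position, but in correct play they are only threatened. Each move must make one of the mover's refuges safe and spoil the opponent's, and we arrange that the only such moves are the steps of a program. Numbers are examined just once, at the very end, when a player disputes what the other has done. A disputed sum is then settled by two moves of a queen.

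Several ingredients have precedents. Evans and Hamkins \cite{EH} drive a king through channels of pawns by checks, Fraenkel and Lichtenstein \cite{FL} play out a game on formulas with a final attack as its referee, and the thought of using distances as counters has circulated in discussions of Stanley's question. The short definitions of large products that we use at the end follow Fischer and Rabin \cite{FR}.

Let us first reduce Presburger games to a form that chess can imitate. A {\df program} has finitely many {\df registers}, each belonging to one of the players and holding a natural number, and a finite directed graph of instructions. At a {\df choice}, the owner of a specified register gives it any value. We require each register to occur in exactly one choice instruction. At a {\df branch}, a specified player selects one of two successors. Play ends at a test, of which there are two kinds.
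\begin{itemize}
\item A {\df match test} involves a register $s$ of one player and one or two registers of the other, the defender. The defender wins if one of these equals $s$, or if there are two of them, equal to each other and less than $s$. Otherwise he loses.
\item A {\df progression test} involves three black registers $x,y,z$. White wins if $y-x=z-y\geq K$. Black wins if $x<y<z$ and $y-x\neq z-y$. In the remaining cases we declare no winner.
\end{itemize}
The parameter $K\geq1$ will be dictated later by the size of the chess position.

\begin{lemma}\label{Lemma.Program}
For every Presburger game there are a program and a constant $C$ with the following property, for every $K$. A player who can win the game from $\vec a$ within $r$ rounds can win the program within $C(r+1)$ instructions, when it is started with $\vec a$ in $k$ specified registers and $0$ in the others.
\end{lemma}

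\begin{proof}
To copy a register into a fresh register of the other color, let the owner of the fresh register choose its value, and let the opponent either continue or demand a match test between the two. A false copy loses, and so does a false complaint. Doing this twice makes a copy of the same color. We may therefore apply tests to registers of any colors.

A match test of two white copies of $u$ against a black copy of $v$ is won by white exactly when $u\leq v$. With the colors exchanged, it is won by white exactly when $u>v$. Black and white branches express conjunction and disjunction, and black and white choices of fresh registers express $\forall$ and $\exists$. In particular, $0$ and $1$ are available, being definable from the order.

Let $M(x,y,z)$ be the conjunction of $x<y$, $y<z$ and the progression test. To decide the equation $2a+b=2c+d$, use the program
$$\exists t,m,m',e\ \bigl[M(b,m,t)\wedge M(d,m',t)\wedge M(a,e,m)\wedge M(c,e,m')\bigr].$$
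If all four triples are increasing arithmetic progressions, then $2a+b+t=4e=2c+d+t$. So black wins when the equation is false. When it is true, white takes $t$ large with $2a+b+t$ divisible by $4$, and all four progressions have difference at least $K$. Now $a+b=c$ holds just in case some $e$ satisfies $2b+0=2\cdot0+e$ and $2a+e=2c+0$, and it fails just in case some $e$ satisfies $a+b=e$ and either $e<c$ or $c<e$. Hence every Presburger formula is decided by a program without loops, which white wins if the formula is true and black wins if it is false.

For the game itself, keep the token in black registers $\vec x$. White chooses $\vec y$, and black either continues or passes to the program for ``$\vec x\to\vec y$ is a legal white move.'' Then black chooses $\vec x$ anew, and white either returns to the beginning or passes to the program for ``$\vec y\to\vec x$ is not a legal black move.'' \hfill\QEDbox
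\end{proof}

We turn to the chess position, describing first what its parts are for. Each player has a queen, the {\df controller}, which moves along a closed stretch of a rank among finitely many {\df stations}. Each register is a rook of the owner's color, with a {\df home} square and a {\df track} running east from it to infinity. White has one more queen, the {\df adder}, which also has a home and a track. Such a piece is {\df away} when it is not at home. A move is {\df regular} if it takes a controller to a station, or moves a register or the adder along its track. A position is regular if it differs from the one we are about to build only by regular moves, with either player to move. A move is {\df quiet} if it does not give check.

Each king has finitely many {\df refuges}. A refuge of player $P$, whose opponent is $Q$, has a label $[q;D]$ or $[q;D;E]$ listing two or three conditions.
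\begin{itemize}
\item The first says that $Q$'s controller is at station $q$.
\item The condition $D$ says that $P$'s controller is at a certain station, or that a certain register of $P$ is home, or that it is away. If $P$ is white, it may instead say that the adder is home, or that she is away.
\item The condition $E$ occurs only when $D$ names a station. It says that a certain register of $Q$ is home, or that it is away, or else it is the word {\df open}, which we explain below.
\end{itemize}
For each register $j$ there will be exactly one refuge whose condition $E$ is ``$j$ home.'' We shall say which stations and refuges a program needs after building the board for an arbitrary such list.

From each refuge an empty stretch of rank, its {\df lane}, runs east. Black's lanes lie in the south, on ranks among $-100,-200,\ldots,-100R$, and white's lie in the north, on ranks among $100,200,\ldots,100R$. Let $h=100R+200$. Beginning at $x=100$, mark off vertical strips of width $3h$, one for each white station, then one for each black station, then one for each register, and a last one for the adder. Let $x=N$ be the east edge of the last strip. Each station or home lies ten squares from the west edge of its strip. The {\df block} is the rectangle
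$$-h+20\leq x\leq N,\qquad |y|\leq h+20.$$
The rank $y=0$ is empty. {\it Every other square of the block that we do not mention holds a pawn, white in the south and black in the north.} Tracks, lanes and the files and diagonals named below are empty except for the pieces we put on them. Outside the block there are only registers and perhaps the adder. A register on the file $N+1+v$ has value $v$. We assign the value $0$ to a register that is away but still inside the block.

The black king stands at $(0,-h)$. In coordinates centered on him, put $t_k=(-k,k)$ and $L=h-50$. His {\df gallery}, shown in figure \ref{Figure.Parts}, is made as follows.
\begin{itemize}
\item The squares $t_1,\ldots,t_L$ are empty, as are $(1,-1)$ and the squares $t_k+(-1,-1)$ for $0\leq k<L$.
\item There are white bishops at $(3,-3)$ and at $t_k+(0,-1)$ for $2\leq k\leq L$.
\item There are black pawns at $t_k+(1,1)$ for $2\leq k\leq L$, except on the ranks of the lanes. There the square $f=t_k+(1,1)$ is the refuge. It is empty, and a white rook stands at $f+(1,2)$.
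\item A black rook, the {\df sentinel}, stands at $(0,-10)$. The squares $(\pm1,-11)$ are empty, so that no pawn attacks it. Apart from the king, its file is empty northward as far as the northernmost lane of the block.
\end{itemize}
The white king stands at $(50,h)$, with the same arrangement reflected from south to north and the colors exchanged. Each sentinel's file crosses all the lanes of both players and misses the other gallery. In the south only, we continue the empty diagonal $t_1,t_2,\ldots$ until it leaves the block through the west side.

\begin{figure}[h]
\centering
\chessboard[maxfield=l11,boardfontsize=11pt,label=false,showmover=false,border=false,margin=false,
setfen=B1PpPPRP1PPP/1B1PpPPP1PPP/P1B1P7/PP1B1PpP1PPP/PPP1B1Pp1PPP/PPPP1B1P1PPP/PPPPP1B2PPP/PPPPPP1PkPPP/PPPPPPP3PP/PPPPPPPP1PPP/PPPPPPPP1PPB]
\qquad
\chessboard[maxfield=k9,boardfontsize=11pt,label=false,showmover=false,border=false,margin=false,
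setfen=PPPP1PPPPP1/PPPp1PPPP1P/11/PPPP1PP1PPP/PPPP1P1PPPP/PPPPR1PPPPP/PPPPR6/4PRPPPPP/PPBPPPPPPPP]
\caption{Left, the black king's gallery with one refuge and its lane. Right, a white register at home, with its escort above, its trigger below, and a lane with one guard crossing its file. The upper lane in each diagram is drawn much closer than it really is.}\label{Figure.Parts}
\end{figure}

Call a lane an {\df escort lane} of register $j$ if its condition $D$ is ``$j$ home,'' and the {\df trigger lane} of $j$ if its condition $E$ is ``$j$ home.'' In each half, going outward from the rank $y=0$, we place first the escort lanes, in the west-to-east order of their registers. Then come all the lanes of neither kind, and last come the trigger lanes, in the east-to-west order of their registers.

We next describe white's stations and registers. Black's are the same with north and south, and the colors, exchanged. White's stations lie on the rank $y=-10$, which is empty from the first of them to the last. From each station a file runs south to the southernmost lane, and a diagonal runs northeast to the northernmost lane. The home $o$ of a white register $j$ lies one rank above its trigger lane. That lane ends at the white pawn on $o+(0,-1)$, the {\df trigger}, and a white rook stands behind the trigger at $o+(1,-1)$. Another white rook, the {\df escort}, stands at $o+(0,1)$, and from it the register's file runs north to the last escort lane of $j$. A white bishop stands at $o+(-2,-2)$, and from it the register's diagonal runs northeast through $o$ to the last lane whose condition $D$ is ``$j$ away.''

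The adder's home $o$ is in the north. All the refuges with the condition ``adder away'' are merged into one, whose first condition is that black's controller is at one of their stations. Its lane lies one rank above $o$ and ends at the black pawn on $o+(-1,1)$, behind which a black rook stands at $o+(0,1)$. The lanes with the condition ``adder home'' lie further north, and a diagonal runs northeast from $o$ to the last of them.

An escort lane ends ten squares east of the file of its register. An open lane runs out of the block to infinity. Lanes whose ends we have not specified end at $x=N-10$.

It remains to install the conditions, which we describe for a southern lane. Where the lane crosses the file of a white station or register, at $(c,y)$, a {\df guard} is a black pawn at $(c-1,y+1)$ or $(c+1,y+1)$. We put one guard at the file of the station $q$ in the label, and none at the files of the other white stations. (The merged lane in the north gets a guard for each of its stations.) At the file of a white register $j$ we put one guard if $E$ is ``$j$ away,'' and two otherwise. Finally, the lane has a {\df hammer}, a white rook two squares below a certain square $X$ of the lane, with the square between them empty. On an escort lane, $X$ is the last square. On any other lane, $X$ is the crossing with the diagonal of the station or piece named in $D$. The lane for ``adder away'' alone has no hammer.

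The strips and the order of the lanes ensure three facts that we shall use without further comment. The files and diagonals of different stations and pieces do not meet. No track is crossed by any of them east of its home, and neither controller's rank is crossed by the lines of any other piece. And in the half opposite its home, the file of a register meets only the escort lanes of that register.

The condition ``open'' concerns the pieces outside the block, with the king imagined in the refuge. It {\df holds} if every check by an outside piece along the lane can be met by capturing that piece, or by interposing a protected piece. It {\df fails} if some outside piece can check without being captured, and no protected interposition is available. A refuge is {\df sound} if all its conditions hold and {\df broken} if one of them fails. A player is {\df safe} if he has a sound refuge and {\df exposed} if all his refuges are broken.

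The next four lemmas hold for either color. The adder is the only asymmetry that matters, and we mention her where necessary. From now on $C$ denotes various constants that depend on the block but not on the values of the registers.

\begin{lemma}\label{Lemma.Hunt}
If white is to move in a regular position and black is exposed, then white mates by a series of at most $C$ checks.
\end{lemma}

\begin{proof}
In the coordinates of the gallery, white first advances the pawn at $(1,-2)$. Thereafter, when the king is on $t_k$, white advances the pawn at $t_k+(-1,-2)$. Each of these moves is a check by a protected pawn, and the king's previous square is still attacked by the previous pawn. The bishops beside the gallery protect one another and the white pawns opposite them, and the first bishop protects the pawn at $(-1,0)$. The remaining squares around $t_0$ and $t_1$ are attacked by pawns, as figure \ref{Figure.Parts} shows. So the king must go on to $t_{k+1}$ or step into a refuge. Since a pawn attacks $t_L$, he is mated on $t_{L-1}$ if he takes no refuge.

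In the refuge $f=t_k+(1,1)$ he has no move. The checking pawn attacks $t_k$, and black pawns occupy $f\pm(1,-1)$. The rook protects $f+(1,1)$, the other three adjacent white pawns are protected as well, and the pawn at $f+(0,-1)$ attacks the first square of the lane. One of the conditions of the refuge fails, and this gives white a check along the lane by a piece that cannot be captured.
\begin{itemize}
\item If white's controller is not at $q$, she moves down her file to the lane, where there is no guard.
\item If $D$ fails, the hammer moves to $X$. When $X$ lies on a diagonal, the black controller is not on it, or the black bishop is shut in by its register, as the case may be. In the north, the same works for ``adder home,'' while if ``adder away'' fails, the pawn at the end of the lane captures her with discovered check.
\item If $E$ is ``$j$ away'' and $j$ is home, the escort moves to the lane. Should the single guard capture it, $j$ recaptures.
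\item If $E$ is ``$j$ home'' and $j$ is away, the trigger advances with discovered check.
\item If only the condition ``open'' fails, white checks with the outside piece.
\end{itemize}
Black may interpose the sentinel, a guard, a piece on one of his diagonals, an escort or an outside piece. No two of these bear on the same square between the checking piece and the king. Indeed, an escort can be backed by its register only on an escort lane whose condition $D$ holds, and there white checks with the controller, further west. So white captures each interposed piece with check, and mates. None of black's replies gives check. \hfill\QEDbox
\end{proof}

Call a quiet irregular move an {\df intrusion} if it ends on a lane of one of the mover's own refuges, or ends on the file of the opposing sentinel, or is a move of the adder that ends inside the block. An intrusion may well save the mover's king from the hunt. The point of the next lemma is that it does not endanger the other king.

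\begin{lemma}\label{Lemma.Refuge}
If black is safe in a regular position, then he can answer any series of white checks so that the series ends within $C$ moves. This remains true if white may insert, before or among the checks, one quiet move of either of these kinds: an intrusion, or a vertical move of an outside rook which, if black's sound refuge is open, neither captures nor ends on its lane.
\end{lemma}

\begin{proof}
Black walks up the gallery and steps into a sound refuge. On the way, only pawns can check him. The bishops beside the gallery are on the wrong color, the bishop at $(3,-3)$ is shut in, and no other piece can reach a line to the king in one move. This includes the adder, so long as she is inside the block or on a track or lane. Her rank is then closed to the west, and her other lines meet the diagonal $x+y=-h$ only southeast of the king, behind the pawns. A checking pawn stands below the king and attacks only squares of his rank, so the way ahead stays free.

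In the refuge he can be checked only along the lane. If the controller checks, the guard takes her. If an escort checks, a guard takes it, and if the register can recapture, there is a second guard. If the hammer checks on a diagonal, the piece on that diagonal takes it. If it checks on an escort lane, the escort interposes, protected by its register. A trigger is blocked by its register, and on the lane for ``adder away'' the last pawn has nothing to capture. Checks from outside are met because ``open'' holds. White's pawns and bishops cannot recapture on the lane with check, so these exchanges exhaust white's checks.

The inserted move does not obstruct any of these defenses. Nor does it give white a new square on the lane, since an escort or outside rook that makes it stays on its file. It can create only one new kind of check. The piece that moved may travel along a lane, or along the rank $y=0$, to the sentinel's file while the king is still on $t_0$. The king then steps to $t_1$ as usual. Any further check by that piece must be given from the same file, and the sentinel captures it. \hfill\QEDbox
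\end{proof}

\begin{lemma}\label{Lemma.Spare}
A player who is safe in a regular position and has the move can mate within $C$ moves. The same holds after the opponent's inserted move in lemma \ref{Lemma.Refuge}.
\end{lemma}

\begin{proof}
Suppose the player is white. In the coordinates of the black king's gallery, he advances the pawn at $(-2,-1)$, which then attacks $t_1$. This threatens mate by the pawn at $(1,-2)$. By lemma \ref{Lemma.Refuge}, black's checks run out, and black must make a quiet move. He has one, since many of his pawns can step to the middle rank. No black piece but the sentinel can come within four squares of the black king in one move, or attack the square $(1,-1)$ afterward. So the threatened move is mate, unless the sentinel has come to $(0,-1)$ and captures the pawn. In that case the pawn at $(2,-2)$ recaptures with mate, protected by the bishop behind it. \hfill\QEDbox
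\end{proof}

Call a regular position {\df tense} if the player to move is exposed and the other is safe. By lemmas \ref{Lemma.Hunt} and \ref{Lemma.Spare}, a regular move loses within $C$ moves if it leaves the mover exposed or leaves the opponent safe. Irregular moves do no better.

\begin{lemma}\label{Lemma.Discipline}
In a tense position, every irregular move loses within $C$ moves. The only possible exceptions are quiet moves ending outside the block, other than intrusions, when one of the mover's refuges is broken solely by the condition ``open.''
\end{lemma}

\begin{proof}
Let black be the mover, and suppose first that he checks. White answers as in lemma \ref{Lemma.Refuge} until black makes a quiet move. If that move is an intrusion, white wins by lemma \ref{Lemma.Spare}. If not, white hunts the black king as in lemma \ref{Lemma.Hunt}. The white king has left his first square, so the white sentinel can now check on every southern lane. No black piece is on its file or on those lanes, and the only possible interposition is by the black sentinel, unprotected. So white mates in any refuge. Note that this case does not use the assumption that black was exposed.

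Suppose next that black makes a quiet irregular move at once. An intrusion again loses by lemma \ref{Lemma.Spare}. The remaining possibilities are these.
\begin{itemize}
\item A pawn moves.
\item The controller, an escort or a register's bishop slides along its own rank, file or diagonal, perhaps capturing the pawn at the end.
\item A hammer moves, or a rook or bishop next to a home square moves a square or two, perhaps capturing the adder at home.
\item A piece moves outside the block.
\item The king or the sentinel moves.
\end{itemize}
A move of the first three kinds neither captures nor obstructs a piece used in lemma \ref{Lemma.Hunt}. It gives no new defender to a square on which white checks, and no second defender to a square of interposition. It is important here that a hammer is a rook, and so sees nothing along the diagonal on which it lands. A move of the fourth kind affects the hunt only through the condition ``open.''

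Finally we must see that the hunt survives a quiet move by the king or sentinel, here or at the end of a series of checks. If the king has stepped to $t_1$, white begins with the check on $t_1$, and a retreat to $t_0$ is met by mate with the pawn at $(1,-2)$. If the sentinel has come to $(0,-1)$ and captures the first checking pawn, white recaptures with check as in lemma \ref{Lemma.Spare}, and the hunt goes on. The sentinel's other moves have no effect. \hfill\QEDbox
\end{proof}

We can now make the players follow a program.

\begin{lemma}\label{Lemma.Follow}
For every program there are a block, constants $K$ and $C$, and for each assignment of values to the registers a regular position with white to move, having the following properties. Either player can force the other to follow the program, at most $C$ moves per instruction, on pain of mate within $C$ moves. On reaching a test that he wins, he can mate within $C$ moves.
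\end{lemma}

\begin{proof}
We replace the program by a graph of alternating regular moves, in which each controller move leads to a station of its own. We insert idle controller moves between the sequences described below, and so give the turn to the proper player. Whenever $Q$'s move to a station $q$ is to be followed by $P$'s move to a station $p$, we give $P$ the refuge $[q;p]$, unless another refuge is prescribed for that pair. After $Q$ moves to $q$, all refuges of $P$ with other first conditions are broken. So the only regular moves that make $P$ safe are the intended ones, and these expose $Q$ in turn. A station with two successors is a branch. We begin in a tense position among the idle moves before the first instruction, with all registers outside the block and the adder at home.

To {\df recall} a register $j$ of $P$, the intended play is that $P$ moves to a station $a$, $Q$ moves to $b$, $P$ brings $j$ home, and $Q$ moves to $b'$. The refuges are
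$$[a;b;j\away],\ [a;b']\ \hbox{ for }Q,\qquad [b;j\home],\ [b';j\away]\ \hbox{ for }P.$$
Each intended move leads to a tense position. There are just two other regular moves that make the mover safe. If $Q$ goes to $b'$ before $j$ has come home, then $P$ is safe in $[b';j\away]$. If $P$ sends $j$ out again after $b'$, instead of making the next controller move, then $Q$ is safe in $[a;b']$. So both moves lose.

To {\df release} $j$ from its home, the intended play is the same, with new stations, except that $P$ moves $j$ out as far as he pleases. The refuges are
$$[a;b;j\home],\ [a;b';j\away]\ \hbox{ for }Q,\qquad [b;j\away]\ \hbox{ for }P.$$
Each intended move leads to a tense position, and no other regular move makes the mover safe. A choice is a recall followed by a release. Since each register is chosen in just one instruction, it has just one trigger lane, as promised. No open refuge has been involved so far, and so lemma \ref{Lemma.Discipline} applies without exception.

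The player whose strategy we are describing always releases his registers to squares outside the block. A register that the opponent leaves inside can neither check nor defend on an open lane, and in the arguments below this can only harm its owner. Before any test, we recall one by one all the registers that it does not involve, and leave them at home.

For a match test with defender $P$, let $Q$ move to a station $e$, and give $P$ the refuge $[e;e';\open]$. Give $Q$ no refuge at all with first condition $e'$. The only outside piece of $Q$ is the rook $s$, which can check by moving along its file to the lane. A rook of $P$ can capture it there just in case the two rooks have the same value. There is a protected interposition just in case $P$ has two rooks on one file nearer the block. So if $P$ wins the test, he moves to $e'$ and is safe, whereupon every move of $Q$ loses. If $P$ loses the test, every move of $P$ loses. In both of these tense positions, each refuge of the mover is broken by a condition on a controller, so lemma \ref{Lemma.Discipline} again has no exceptions.

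Consider now a progression test of $x,y,z$, and take $K=3h$. The intended play is that white moves to a station $a$, black moves to $b$, white sends out the adder along her track, black moves to $b'$, and white moves the adder off her track. There is one further white station $a^*$. The refuges are
$$\begin{array}{ll}
[a;b;\open],\quad [a;b'],\quad [a^*;y\home]&\hbox{for black,}\\[2pt]
[b;\adder\away],\quad [b';\adder\home],\quad [b';a;\open],\quad [b';a^*;y\away]\quad&\hbox{for white.}
\end{array}$$
While the adder is home, white has no outside piece. So black is safe at $b$, whereas going to $b'$ at once leaves white safe and loses. After $b$, white must send out the adder. Let $\ell$ be the rank of the lane of $[b';a;\open]$. Everything rests on the observation that
\begin{quote}
a queen at $(u,\ell+v)$, with $v\neq0$, bears on the rank $\ell$ only at the files $u-v$, $u$ and $u+v$.
\end{quote}

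Suppose that black wins the test. He answers the adder's first move with $b'$, and is safe. His three rooks stand on distinct files that are not equally spaced. Thus, wherever the adder stands off the rank $\ell$, even after capturing a rook, some rook is on none of her three files. That rook can check on the rank $\ell$ without being captured, and an interposition by the adder is unprotected. So the position is tense, and white remains exposed after the exceptional moves of lemma \ref{Lemma.Discipline}. Regular moves of the registers or the adder leave black safe, and controller moves leave white exposed, except for the move to $a^*$. Black answers that move by bringing $y$ home. The position is again tense, now without exceptional moves. White can hope to become safe by a regular move only by returning to $a$ or bringing the adder home, and either leaves black safe. So black mates.

Suppose that white wins the test, so that the three values correspond to files $u-v$, $u$ and $u+v$ with $v\geq3h$. Let $S=(u,\ell+v)$, a square on a rank north of the block. White sends the adder to the point where her track meets the diagonal through $S$ and $(u+v,\ell)$. This point is outside the block and on none of the three files. She can therefore check along the lane of $[a;b;\open]$, and black is exposed. Any move of a black register, regular or vertical, leaves white safe in $[b;\adder\away]$ and loses by lemma \ref{Lemma.Spare}. So black must go to $b'$, and white moves the adder to $S$.

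White is now safe in $[b';a;\open]$. The adder captures whichever rook checks first, and from the lane she captures any later one. The proofs of lemmas \ref{Lemma.Refuge} and \ref{Lemma.Spare} for white, and of the first case of lemma \ref{Lemma.Discipline}, are unaffected by her being at $S$. So black loses if he checks. White also threatens to move her west, over the block, to the open diagonal of the black king's gallery. That check mates a king on $t_0$ or $t_1$, after the capture of at most one interposed piece. The threat can be parried only by a vertical move of an outside rook, and not by one to the rank $\ell$. Any other vertical move that does not capture loses by lemma \ref{Lemma.Spare}.

There remains the capture of the adder by the rook $y$, which shares her file. White then moves to $a^*$ and is safe, while black is exposed and cannot bring $y$ home in one move. From $S$ that rook has no check, and all its moves end outside the block, so the proof of lemma \ref{Lemma.Discipline} applies as in a tense position, without exceptions. Every black move loses. \hfill\QEDbox
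\end{proof}

Lemmas \ref{Lemma.Program} and \ref{Lemma.Follow} together prove theorem \ref{Theorem.Simulation}. There is no circularity in the choice of $K$, because the program of lemma \ref{Lemma.Program} does not depend on it.

We are ready to prove the main theorem, beginning with the upper bounds. As in \cite{BHS}, legal moves and checkmate are Presburger definable, and the definitions have size polynomial in the number of pieces. To say that white mates within $n+1$ moves is to say that he has a move after which either black is mated, or black has a reply and every reply leaves a mate within $n$ moves. This uses the formula for $n$ only once. Each instance thus becomes a Presburger sentence of size polynomial in $n$ and the size of the position. By Berman's theorem, the problem lies in $\Two$ for unary $n$ and in $\Three$ for binary $n$.

For fixed $n$, describe a move by its piece, its direction, the piece it captures if any, and one integer variable for its length. Writing out the discrete alternatives gives a sentence of polynomial size and bounded quantifier depth, in which the coefficients of the variables are bounded. Eliminating an innermost layer of quantifiers by Cooper's method \cite{Cooper} increases the size polynomially and leaves the coefficients and moduli bounded in terms of $n$. After boundedly many such steps we can evaluate the sentence, which proves statement 3.

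For the lower bounds we need one Presburger game in which very large computations are settled in few rounds. Suppose that finitely many relations on $\N$ are defined in turn, each $R(i,\vec x)$ by a fixed first-order formula using addition, the earlier relations and, when $i>0$, the relation $R(i-1,\cdot)$. The usual evaluation game for these definitions is a Presburger game. Its token records the current subformula, which player is asserting it, and the values of the finitely many variables. On reaching a defined relation, play passes to its definition, keeping only the arguments. On reaching an equation, the player who is wrong is left without a move. Idle moves make the players alternate. The player who is right wins, in a number of rounds proportional to the depth of the recursion.

Let $\Pi(m,x,y,z)$ say that $x<2^{2^m}$ and $xy=z$. For $m=0$ this is a Presburger formula. The number $q=2^{2^m}-1$ is the largest $x$ satisfying $\Pi(m,x,0,0)$, and $\Pi(m+1,x,y,z)$ holds just in case there are $x_1,x_2\leq q$ with
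$$x=qx_1+x_1+x_2\qquad\hbox{and}\qquad z=q(x_1y)+x_1y+x_2y.$$
Every product here has first factor at most $q$, so this is a recursion of the allowed kind. From $\Pi(m,\cdot)$ we can define remainders modulo any positive $d\leq q$. Hence we can define the least common multiple $G_m$ of $1,\ldots,q$, and also the relation $xy\equiv z\pmod{G_m}$, by testing it modulo each $d$. For $x,y,z<G_m$, the equation $xy=z$ holds just in case this congruence holds and $(xy'\bmod G_m)+x<G_m$ for every $y'<y$. We thus have both addition and multiplication below $G_m$. By Chebyshev's estimate, $\log G_m$ is at least a constant multiple of $2^{2^m}$.

Now let $e$ be an alternating machine that halts on input $w$ within $2^{2^m}$ steps and $m$ alternations, where $m\geq|e|+|w|$. Say that a configuration $\gamma$ {\df leads to} $\gamma'$ if, along some computation from $\gamma$, the first configuration that halts or has the opposite quantifier type is $\gamma'$. By the standard arithmetization of computations \cite[Chapter V]{HP}, this is expressed by a fixed formula $\exists\tau\,\delta(e,\gamma,\gamma',\tau)$ in the graphs of addition and multiplication. The quantifiers of $\delta$ are bounded by $\tau$, and for the computations in question there is a witness $\tau$ of binary length polynomial in $2^{2^m}$. So for an absolute constant $c_0$, all quantifiers may be restricted to numbers below $G_{m+c_0}$.

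A last recursion says that $\gamma$ accepts in $i$ phases. This holds if $\gamma$ is an accepting halt, or if $\gamma$ does not halt, $i>0$, and some or all of the configurations to which it leads, according to its type, accept in $i-1$ phases. Start the evaluation game at the assertion that the initial configuration accepts in $m+1$ phases. White wins in $O(m)$ rounds if $e$ accepts $w$, and otherwise black does. The starting vertex is computable in time polynomial in $|e|$, $|w|$ and $\log m$.

Apply theorem \ref{Theorem.Simulation} to this one game, and let $A$ be the resulting material. For a suitable constant $C$, the position is mate-in-$Cm$ exactly when $e$ accepts $w$. For a language in $\Two$ we can write $Cm$ in unary, and for a language in $\Three$ we can write it in binary. This proves both lower bounds, together with statement 1.

For statement 2, include the assertion $\exists x\,(x=G_m)$ among the definitions, and start there. The position has diameter $O(m)$, and white mates in $O(m)$ moves. If black follows the program, however, then white must release a register to the value $G_m$, for otherwise black wins the program and so mates by lemma \ref{Lemma.Follow}. Taking $m$ to be a small constant multiple of $n$ gives the stated bound, and the main theorem is proved. \hfill\QEDbox

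\medskip

Theorem \ref{Theorem.Simulation} also identifies the sets that a mate in $n$ can define. Given a Presburger set $T\subseteq\N^k$, apply the theorem to the game in which white can move only from points of $T$ and black can never move. Together with the definability result of \cite{BHS}, this gives the following.

\begin{corollary}
A set $T\subseteq\N^k$ is Presburger definable if and only if there are a number $n$ and a finite position with $k$ marked rooks, on separate ranks open to the east, such that $\vec a\in T$ exactly when sliding the rooks $a_1,\ldots,a_k$ squares east gives a mate in $n$.
\end{corollary}

The construction says something about finite boards as well. With $k$ pieces on an $M\times M$ board, and no fifty-move rule, one can find the winner in time $M^{O(k)}$ by building an endgame table. The theorem of Fraenkel and Lichtenstein \cite{FL} needs ever more pieces, and so does not say whether a fixed endgame might always be solved by some much faster rule. It cannot.

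\begin{corollary}
There is a fixed material for which deciding whether white wins on an $M\times M$ board, with $M$ and the coordinates in binary, is EXPTIME-complete. For every $d$ there is a fixed material for which no algorithm decides this in time $O(M^d)$.
\end{corollary}

\begin{proof}
A language decidable in time $2^{O(m)}$ on inputs of length $m$ is decided by an alternating machine in linear space \cite{CKS}. We may assume that it halts on every path and has a fixed number of binary tapes, each of length $m$. Code each tape as two stacks, and so as two numbers below $B=2^{m+1}$, and carry $B$ along as a further coordinate. The machine becomes a Presburger game, in whose defining formulas all variables are explicitly bounded by $B$, for large $m$.

In the program of lemma \ref{Lemma.Program}, a violation of such a bound is refuted by copies and comparisons alone. Apart from copying the opponent's values, the winner therefore chooses only values that are $O(B)$, and when the winner is white, the same bound holds for the values in a progression test. Center the block on a board of side $M=CB$, for a large constant $C$. All tracks end on the same file, so copying is always possible, and all the winner's other moves fit on the board. The edges only take moves from the loser, who is never stalemated, and no pawn comes near promotion. So the same player wins.

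We have reduced the language in polynomial time to chess with fixed material and $M=O(2^m)$. For the first statement, choose the language to be EXPTIME-complete. For the second, use the time hierarchy theorem to choose one that is not decidable in time $O(2^{dm})$. \hfill\QEDbox
\end{proof}

We have made no effort to economize on material, and our blocks contain a vast number of pawns. It would be interesting to know whether the thirty-two pieces of an ordinary chess set already suffice for the main theorem.

It remains to solve the puzzle of figure \ref{Figure.Puzzle}. The three checking squares are five files apart. A queen off the king's rank can attack all three only by using her file for the middle one and her diagonals for the outer two. So she must stand on the file of the middle rook, five squares above or below the king's rank. Had any one rook stood a single file to either side, there would have been no solution. In finding her square, the queen verifies the equation $x+z=2y$, and she does it in the same time however large the numbers are.

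\end{document}
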